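\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{defn}{Definition}
\newtheorem*{notes}{Notes}
\newtheorem*{datum}{Datum}

\begin{document}
\title[Kloosterman moments over finite Frobenius rings]{Kloosterman moments over finite Frobenius rings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nica's theorem on the first four moments of twisted Kloosterman sums over a finite local Frobenius ring. The only tool is the orthogonality of characters. In odd characteristic, and for a non-primitive twist, each non-zero Kloosterman sum splits into two terms of known absolute value. The third and fourth moments then follow from the binomial formula.
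\end{abstract}

\maketitle

\section*{Introduction}
Let $R$ be a finite commutative ring with a primitive additive character $\psi$. A character $\tau$ of the unit group $R^\times$, called a \emph{twist}, defines the \emph{twisted Kloosterman sums}
\[K_\tau(a)=\sum_{u\in R^\times} \tau(u)\,\psi(u+au^{-1}), \qquad a\in R.\]
For $R=\Z/q\Z$ and the trivial twist these are the classical sums, whose moments have been studied since Kloosterman \cite{K26} and Sali\'e \cite{S}. The rings that carry a primitive additive character are the Frobenius rings, and Nica \cite{N} developed the theory of Kloosterman sums in this generality. Our purpose is to give a simpler proof of his main result.

\begin{theorem*}[Nica]
Let $R$ be a finite local Frobenius ring which is not a field. Every twist $\tau$ satisfies
\begin{gather*}
\sum_{a\in R} K_\tau(a)=\sum_{a\in R^\times} K_\tau(a)=0,\qquad \sum_{a\in R} |K_\tau(a)|^2=|R||R^\times|,\\
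\sum_{a\in R^\times} |K_\tau(a)|^2=\begin{cases} |R||R^\times| & \text{for non-primitive } \tau,\\
2|R||R^\times|-|R|^2 & \text{for primitive } \tau.\end{cases}
\end{gather*}
A non-primitive twist $\tau$ has the following further properties.
\begin{itemize}
\item[\textsc{(i)}] $K_\tau$ vanishes outside $R^\times$. In odd characteristic, it vanishes outside $(R^\times)^2$.
\item[\textsc{(ii)}] In odd characteristic,
\[\sum_{a\in R^\times} |K_\tau(a)|^4=3|R^\times||R|^2,\qquad\text{and}\qquad \sum_{a\in R^\times} K_\tau(a)^3=0\quad\text{if } 3\in R^\times.\]
\end{itemize}
\end{theorem*}

The condition $3\in R^\times$ is the one under which the third moment is computed in \cite[Thm.~9.2]{N}. The summary statement in the introduction of \cite{N} leaves it out, with a warning that a stronger hypothesis is used. The condition cannot be dropped: we check at the end that the untwisted third moment over $\Z/9\Z$ is $-81$.

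The main difficulty is the fourth moment. The proof in \cite{N}, which is the only one we know in this generality, applies the Plancherel identity on $R^\times$ to $|K_\tau|^2$. This requires every multiplicative Fourier coefficient of $|K_\tau|^2$. The coefficients at primitive characters come from the theory of Gauss and Jacobi sums over $R$. The others come from a separate averaging argument, which counts solutions of quadratic systems by means of the quadratic character. The third moment has its own proof, and the second moment over $R^\times$ also goes through Gauss sums and Plancherel.

We need none of these ingredients. In the setting of \textsc{(ii)}, let $M$ be the maximal ideal of $R$ and $M^\perp$ its annihilator. For a unit $t$, let $A(t)$ be the contribution of the residue class $t+M$ to $K_\tau(t^2)$. We show that
\[K_\tau(t^2)=A(t)+A(-t),\qquad A(t+s)=A(t)\,\psi(2s)\ \text{ for } s\in M^\perp,\qquad |A(t)|^2=|R|.\]
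On expanding a power of $A(t)+A(-t)$ and summing over $t$, the second identity removes the oscillating terms, and the third evaluates what is left. The same identities give the bound $|K_\tau(a)|\leq 2|R|^{1/2}$, as well as a range of higher moments. As for the first two moments over $R^\times$, we get them by subtracting a sum over $M$ from a sum over $R$.

The splitting into two terms has a classical model in Sali\'e's evaluation of Kloosterman sums modulo odd prime powers \cite{S}, an instance of the stationary phase method \cite[Sec.~12.3]{IK}. Cochrane and Zheng \cite{CZ} decompose general mixed sums modulo $p^n$ along residue classes, Kelmer \cite{Kel} treats twisted Kloosterman sums modulo $p^n$, and Sawin \cite{Saw} treats quotients of discrete valuation rings. Over modular rings, the fourth moment for non-primitive twists is due to Zhang and Shen \cite{ZS}, and higher untwisted moments were found by Gong, Veys and Wan \cite{GVW}. The usual evaluation linearizes the phase halfway down the chain of ideals, and distinguishes cases by the parity of its length. In a general Frobenius ring the ideals do not form a chain. Our point is that $A(t)$ does not have to be evaluated. Its absolute value is enough, and one change of variable finds it over all these rings at once.

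Section~\ref{sec: prelim} proves the background facts we use. Section~\ref{sec: twisted} contains item \textsc{(i)} and the three identities above. Section~\ref{sec: mom} deals with the first two moments, and Section~\ref{sec: 4mom} with item \textsc{(ii)}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Rings and characters}
Let $R$ be a finite commutative local ring with maximal ideal $M$, so that $R^\times=R\setminus M$. We write $I^\perp=\{r\in R: rI=(0)\}$ for the annihilator of an ideal $I$. Congruences are modulo $M$. The bracket $[\mathcal{P}]$ is $1$ if the statement $\mathcal P$ holds, and $0$ if not.

\begin{defn}
An additive character of $R$ is \emph{primitive} if its kernel contains no non-zero ideal, and $R$ is \emph{Frobenius} if it has such a character. When $M\neq (0)$, a twist is \emph{non-primitive} if it is trivial on $1+I$ for some non-zero ideal $I\subseteq M$, and \emph{primitive} otherwise.
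\end{defn}

\begin{datum}
For the rest of the paper, $M\neq (0)$ and $\psi$ is a primitive additive character of $R$.
\end{datum}

Let $I$ be an ideal and $c\in R$. The character $r\mapsto\psi(cr)$ is trivial on $I$ exactly when the ideal $cI$ is zero. By orthogonality,
\begin{equation}\label{eq: orth}
\sum_{r\in I}\psi(cr)=|I|\,[c\in I^\perp].
\end{equation}

\begin{lem}\label{lem: socle}
We have $|M||M^\perp|=|R|$ and $(M^\perp)^\perp=M$. Moreover, $M^\perp$ is non-zero and lies in every non-zero ideal.
\end{lem}

\begin{proof}
Sum \eqref{eq: orth} over $c\in R$. On the left only $r=0$ contributes, by \eqref{eq: orth} for the ideal $R$. Hence $|R|=|I||I^\perp|$ for every ideal $I$. It follows that $M^\perp\neq(0)$, and that the inclusion $I\subseteq (I^\perp)^\perp$ is an equality. If $I\neq (0)$, then $I^\perp\subseteq M$, and so $M^\perp\subseteq (I^\perp)^\perp=I$.
\end{proof}

In particular $M^\perp\subseteq M$, so $s^2=0$ for all $s\in M^\perp$. Also, a twist is non-primitive if and only if it is trivial on $1+M^\perp$.

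\subsection{Averaging}
We will use the next lemma twice: first inside a Kloosterman sum, and then on its parameter.

\begin{lem}\label{lem: avg}
Suppose that $f:R^\times\to\C$ and $c:R^\times\to R$ satisfy $f(u+s)=f(u)\,\psi(c(u)s)$ for all $u\in R^\times$ and $s\in M^\perp$. Then
\[\sum_{u\in R^\times}f(u)=\sum_{u\in R^\times}f(u)\,[c(u)\in M].\]
\end{lem}

\begin{proof}
Translation by $s\in M^\perp$ permutes $R^\times$, so $\sum_u f(u)=\sum_u f(u)\,\psi(c(u)s)$. Average over $s\in M^\perp$, using \eqref{eq: orth} and $(M^\perp)^\perp=M$.
\end{proof}

\begin{notes}
Formula \eqref{eq: orth} and Lemma~\ref{lem: socle} are standard; see \cite[Secs.~2, 6]{N} and the references there. Lemma~\ref{lem: avg} is the usual first step of stationary phase. Its use in Theorem~\ref{thm: van} below is essentially Nica's own argument \cite[Thm.~8.2]{N}.
\end{notes}

\section{Twisted Kloosterman sums}\label{sec: twisted}

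\begin{datum}
In this section, $\tau$ is a non-primitive twist.
\end{datum}

For $u\in R^\times$ and $s\in M^\perp$ we have $\tau(u+s)=\tau(u)$ and $(u+s)^{-1}=u^{-1}-su^{-2}$. So Lemma~\ref{lem: avg} applies to $f(u)=\tau(u)\,\psi(u+au^{-1})$, with $c(u)=1-au^{-2}$. It gives, for each $a\in R$,
\begin{equation}\label{eq: crit}
K_\tau(a)=\sum_{u\in R^\times,\ u^2\equiv a}\tau(u)\,\psi(u+au^{-1}).
\end{equation}

\begin{thm}\label{thm: van}
If $K_\tau(a)\neq 0$, then $a$ is a unit. If, in addition, $R$ has odd characteristic, then $a$ is the square of a unit.
\end{thm}

\begin{proof}
The sum \eqref{eq: crit} is non-empty, so $a\in u^2(1+M)$ for some unit $u$. In odd characteristic $|M|$ is odd, so every element of the group $1+M$ is a square.
\end{proof}

The following result is the heart of the proof.

\begin{thm}\label{thm: split}
Let $R$ have odd characteristic. For $t\in R^\times$, put
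\[A(t)=\tau(t)\sum_{x\in 1+M}\tau(x)\,\psi\big(t(x+x^{-1})\big).\]
Then:
\begin{itemize}
\item[(a)] $K_\tau(t^2)=A(t)+A(-t)$;
\item[(b)] $A(t+s)=A(t)\,\psi(2s)$ for all $s\in M^\perp$;
\item[(c)] $|A(t)|^2=|R|$.
\end{itemize}
\end{thm}

\begin{proof}
(a) As $R/M$ is a field of odd characteristic, the solutions of $u^2\equiv t^2$ form the two distinct classes $\pm t(1+M)$. Put $u=\pm tx$ in \eqref{eq: crit}.

(b) We have $\tau(t+s)=\tau(t)$, and $s(x+x^{-1})=2s$ for $x\in 1+M$.

(c) We begin as for the absolute value of a Gauss sum. Expand $A(t)\overline{A(t)}$ as a sum over $x,y\in 1+M$, and put $x=wy$. This gives
\[|A(t)|^2=\sum_{w\in 1+M}\tau(w)\sum_{y\in 1+M}\psi\big(t(w-1)\,h_w(y)\big),\qquad h_w(y)=y-(wy)^{-1}.\]
The map $h_w$ sends $1+M$ into $M$. It is injective, because
\[h_w(y)-h_w(y')=(y-y')\big(1+(wyy')^{-1}\big)\]
and the last factor is congruent to $2$, hence a unit. So $h_w$ is a bijection from $1+M$ onto $M$. By \eqref{eq: orth}, the inner sum equals $|M|\,[w\in 1+M^\perp]$. Since $\tau$ is trivial on $1+M^\perp$, we get $|A(t)|^2=|M||M^\perp|=|R|$.
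\end{proof}

\section{The first two moments}\label{sec: mom}

\begin{datum}
In this section, $\tau$ is any twist.
\end{datum}

We sum over the ideals $R$ and $M$. The computation for $R$ is the familiar one \cite[Prop.~8.1]{N}, and it works for $M$ as well.

\begin{thm}\label{thm: 12mom}
We have $\sum_{a\in R}K_\tau(a)=\sum_{a\in M}K_\tau(a)=0$, and
\[\sum_{a\in R}|K_\tau(a)|^2=|R||R^\times|,\qquad \sum_{a\in M}|K_\tau(a)|^2=|R||M|\,[\tau\text{ is primitive}].\]
\end{thm}

\begin{proof}
Let $I$ be $R$ or $M$. No unit annihilates $I$, so \eqref{eq: orth} gives
\[\sum_{a\in I}K_\tau(a)=\sum_{u\in R^\times}\tau(u)\,\psi(u)\sum_{a\in I}\psi(au^{-1})=0.\]
For units $u$ and $v$, the difference $u^{-1}-v^{-1}$ is a unit multiple of $u-v$. So \eqref{eq: orth} also gives
\[\sum_{a\in I}|K_\tau(a)|^2=|I|\sum_{u,v\in R^\times}\tau(uv^{-1})\,\psi(u-v)\,[u-v\in I^\perp].\]
For $I=R$ only $u=v$ contributes, and the result is $|R||R^\times|$. For $I=M$, write $u=v(1+s)$ with $s\in M^\perp$. Since $R^\times=R\setminus M$, we have $\sum_{v\in R^\times}\psi(sv)=|R|\,[s=0]-|M|$. Hence
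\[\sum_{a\in M}|K_\tau(a)|^2=|M|\Big(|R|-|M|\sum_{s\in M^\perp}\tau(1+s)\Big).\]
The last sum is $0$ if $\tau$ is primitive, and $|M^\perp|=|R|/|M|$ if not.
\end{proof}

Subtracting the sums over $M$ from the sums over $R$, and using $|M|=|R|-|R^\times|$, we obtain the first part of the main theorem.

\section{The third and fourth moments}\label{sec: 4mom}

\begin{datum}
In this section, $R$ has odd characteristic and $\tau$ is a non-primitive twist.
\end{datum}

\begin{thm}\label{thm: 34mom}
We have $\sum_{a\in R^\times}|K_\tau(a)|^4=3|R^\times||R|^2$. If $3\in R^\times$, then $\sum_{a\in R^\times}K_\tau(a)^3=0$.
\end{thm}

\begin{proof}
Squaring on $R^\times$ has kernel $\{\pm1\}$: if $(t-1)(t+1)=0$, then one factor is a unit, because the two factors differ by the unit $2$. So, by Theorem~\ref{thm: van}, each moment is half of the corresponding sum over $t\in R^\times$, with $a=t^2$. By Theorem~\ref{thm: split}(a), we have $K_\tau(t^2)=\alpha+\beta$, where $\alpha=A(t)$ and $\beta=A(-t)$.

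Say that a function $f$ on $R^\times$ has \emph{frequency} $n\in\Z$ if $f(t+s)=f(t)\,\psi(ns)$ for all $t\in R^\times$ and $s\in M^\perp$. Frequencies add under multiplication, and change sign under conjugation. By Theorem~\ref{thm: split}(b), $\alpha$ has frequency $2$ and $\beta$ has frequency $-2$. By Lemma~\ref{lem: avg}, a function whose frequency is a unit in $R$ sums to zero over $R^\times$.

The four terms of $(\alpha+\beta)^3$ have frequencies $\pm2$ and $\pm6$. These are units if $3\in R^\times$, and then the third moment vanishes.

The function $z=\alpha\overline{\beta}/|R|$ has frequency $4$. By Theorem~\ref{thm: split}(c), we have $|z|=1$ and
\[|\alpha+\beta|^4=|R|^2(2+z+\overline z)^2=|R|^2\big(6+4z+4\overline z+z^2+\overline z^2\big).\]
The last four terms have frequencies $\pm4$ and $\pm8$, which are units. So the fourth moment is $\frac12\cdot 6\,|R^\times||R|^2$.
\end{proof}

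The main theorem is now proved. It remains to justify our remark on the condition $3\in R^\times$.

\begin{ex}
Let $R=\Z/9\Z$, let $\psi(r)=\exp(2\pi i r/9)$, and let $\tau$ be trivial. Here $x+x^{-1}=2$ on $1+M$, so $A(t)=3\psi(2t)$. In $(\alpha+\beta)^3$ the terms of frequency $\pm2$ still sum to zero, while $\alpha^3$ and $\beta^3$ have the same sum. Therefore
\[\sum_{a\in R^\times}K_\tau(a)^3=27\sum_{t\in R^\times}\psi(6t)=-81.\]
This agrees with the formula in \cite{GVW} for odd moments modulo $p^2$.
\end{ex}

\begin{notes}
The argument yields somewhat more than the main theorem. Theorems~\ref{thm: van} and~\ref{thm: split} show that $|K_\tau(a)|\le 2|R|^{1/2}$ for all $a\in R$. Next, let $p$ be the characteristic of $R/M$, and let $1\le k<p$. In
\[(2+z+\overline z)^k=\sum_{|j|\le k}\binom{2k}{k+j}z^j,\]
each term with $j\neq0$ has the unit frequency $4j$. Hence
\[\sum_{a\in R^\times}|K_\tau(a)|^{2k}=\frac12\binom{2k}{k}|R^\times||R|^k.\]
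If $k$ is also odd, then each term of $(\alpha+\beta)^k$ has a frequency $2j$ with $0<|j|\le k$, and so $\sum_{a\in R^\times}K_\tau(a)^k=0$. For $R=\Z/p^n\Z$ and the trivial twist, both moment formulas are in \cite{GVW}.
\end{notes}

\end{document}
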